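\documentclass[a4paper]{article}

\usepackage{amsmath,amsthm,amsfonts}
\usepackage[english]{babel}
\usepackage[utf8]{inputenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Open problem}
\newtheorem*{remark}{Remark}

\newcommand{\str}[1]{\mathbf{#1}}

\begin{document}

\title{An explicit term for the weakest nontrivial\\ idempotent equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
Ol\v s\'ak proved that every nontrivial idempotent equational condition
implies one fixed system of two equations for a $6$-ary term. We give a short
proof which writes this term down directly from a Taylor term.
\end{abstract}

\section{Introduction}

This paper reduces Ol\v s\'ak's theorem on the weakest nontrivial idempotent
equations to a two-line recursion and a check of four cases. We begin with the
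statement, go on to the earlier proofs and what we take from them, and end the
section with a plan of the paper.

\subsection*{Main result}

By an \emph{equational condition} we mean a system of equations between terms.
An algebra $\str A$, of any signature and cardinality, \emph{satisfies} the
condition if its operation symbols can be interpreted by terms of $\str A$ so
that every equation holds identically. The condition is \emph{nontrivial} if
it cannot be satisfied by projections on a two-element set, and
\emph{idempotent} if it implies $f(x,\dots,x)\approx x$ for each of its
symbols $f$. Likewise, a term $t$ of $\str A$ is \emph{idempotent} if
$t(x,\dots,x)\approx x$ holds in $\str A$.

\begin{theorem}[Ol\v s\'ak, Theorem 1.1 in \cite{Weakest}] \label{thm:main}
For any algebra $\str A$, the following two statements are equivalent.
\begin{enumerate}
\item Some nontrivial idempotent equational condition is satisfied in $\str A$.
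\item There is an idempotent $6$-ary term $s$ such that $\str A$ satisfies
\begin{equation} \label{eq:cube}
s(x,y,y,y,x,x)\approx s(y,x,y,x,y,x)\approx s(y,y,x,x,x,y).
\end{equation}
\end{enumerate}
\end{theorem}

Such an $s$ is called a \emph{weak 3--cube term}, or an \emph{Ol\v s\'ak term}.
Let us write the three argument lists as the rows of a matrix,
\[
M=\begin{pmatrix}
x&y&y&y&x&x\\
y&x&y&x&y&x\\
y&y&x&x&x&y
\end{pmatrix}.
\]
The columns of $M$ are exactly the six nonconstant triples over $\{x,y\}$. To
obtain $s$, it is therefore enough to find an idempotent term of any arity and
three colourings of its variables by $x$ and $y$ which give equal results,
while no variable gets the same colour all three times. We exhibit such
colourings explicitly.

\subsection*{Background}

W. Taylor~\cite{Taylor77} showed that statement 1 yields a term of a special
form, but of unbounded arity, now called a Taylor term. His theorem is the
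starting point of all the proofs discussed below, and it is the only result
that we use without proof. For finite idempotent algebras, a Taylor term
implies a single fixed linear equation, by M. Siggers~\cite{Siggers} and by
K. Kearnes, P. Markovi\'c and R. McKenzie~\cite{OptimalStrong}.
A. Kazda~\cite{Kazda} showed that this fails for infinite algebras.

The original proof of Theorem~\ref{thm:main} in~\cite{Weakest} has four stages.
A loop lemma for infinite graphs is proved by a double induction using
absorption. It is then applied to a relation built from two free algebras,
which gives a $12$-ary ``double loop term''. Two more constructions lead to a
``strong double loop term'' and finally to~\eqref{eq:cube}.

P. Gillibert, J. Jonu\v sas and M. Pinsker~\cite{GJP} found a shorter proof
that a weakest condition exists. They compose a Taylor term with itself to get
a system with three rows and many variables, and then lower the number of
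variables to four by means of invariant relations. The outcome is a condition
of arity $60$, rather than the two-variable equations~\eqref{eq:cube}. We
follow them in aiming at three rows from the outset.

The closest earlier work is Ol\v s\'ak's local loop lemma~\cite{LocalLoop},
and we borrow several ideas from its proof. There, the variables of an iterated
composition are indexed by words, and idempotency is used to shift the words.
The substitution is anchored at local maxima, and a long constant stretch is
evaluated according to the letter that follows it. (Breaking symmetry at local
extrema is also a familiar device in parallel algorithms,
see~\cite{ColeVishkin}.) The substitution in~\cite{LocalLoop} requires a
priority function on subwords and an analysis of periodic words. It leads to a
double loop term, so the last two stages of~\cite{Weakest} are still needed to
reach~\eqref{eq:cube}.

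What is new here is the colouring of Section~\ref{sect:colouring}. We compare
three consecutive shifts of a word instead of two, and ask only that their
colours be not all equal. This is weak enough to be achieved with two colours
by a simple parity rule, so we arrive at~\eqref{eq:cube} in one step. No loop
lemma, absorption, invariant relation or intermediate equational condition is
involved.

\subsection*{Outline}

Section~\ref{sect:prelim} sets up notation for iterated compositions, and
Section~\ref{sect:taylor} quotes Taylor's theorem. The colouring is defined and
checked in Section~\ref{sect:colouring}, and Theorem~\ref{thm:main} is read off
from it in Section~\ref{sect:cube}. Section~\ref{sect:open} contains two
questions.

\section{Preliminaries} \label{sect:prelim}

Let $t$ be an idempotent $n$-ary term of an algebra $\str A$, and put
$[n]=\{1,\dots,n\}$. A \emph{word} is an infinite sequence $w=w_0w_1w_2\dots$
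of \emph{letters} from $[n]$, and its \emph{shift} is $\sigma w=w_1w_2\dots$.
A function $f$ on words has \emph{depth at most $N$} if $f(w)$ is determined by
the first $N$ letters of $w$.

If the values of such an $f$ are variables, we define a term $t_N[f]$ as
follows. For $N=0$, it is the only value of $f$. For $N>0$,
\[
t_N[f]=t\bigl(t_{N-1}[f_1],\dots,t_{N-1}[f_n]\bigr),
\quad\text{where } f_i(w)=f(iw).
\]
Thus $t_N[f]$ is the complete $n$-ary tree of height $N$ with $t$ at each inner
node and with the variable $f(w)$ at the leaf whose address is
$w_0\dots w_{N-1}$.

\begin{lemma} \label{lem:shift}
If $f$ has depth at most $N$, then $\str A$ satisfies
\[
t_{N+1}[f]\approx t_N[f]\approx t_{N+1}[f\circ\sigma].
\]
\end{lemma}

\begin{proof}
The first term arises from $t_N[f]$ by replacing each leaf $z$ with
$t(z,\dots,z)$. The last term is $t(t_N[f],\dots,t_N[f])$, because
$(f\circ\sigma)_i=f$ for all $i$. So both equations follow from idempotency.
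\end{proof}

\section{Taylor algebras} \label{sect:taylor}

\begin{definition}
An idempotent $n$-ary term $t$ of $\str A$ is a \emph{Taylor term} if for every
$i\in[n]$ there are maps $u_i,v_i\colon[n]\to\{x,y\}$ with $u_i(i)\neq v_i(i)$
such that $\str A$ satisfies
\begin{equation} \label{eq:taylor}
t\bigl(u_i(1),\dots,u_i(n)\bigr)\approx t\bigl(v_i(1),\dots,v_i(n)\bigr).
\end{equation}
\end{definition}

\begin{theorem}[Taylor, Corollary 5.3 in \cite{Taylor77}] \label{thm:taylor}
Every algebra that satisfies a nontrivial idempotent equational condition has a
Taylor term.
\end{theorem}

The theorem is often stated for algebras all of whose terms are idempotent. The
form above follows by applying that version to the algebra on the same universe
whose operations are the idempotent term operations of $\str A$.

\section{A colouring lemma} \label{sect:colouring}

This section is purely combinatorial. We identify the two colours $x,y$ with
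the elements $0,1$ of $\mathbb Z_2$, and we fix maps
$u_i,v_i\colon[n]\to\mathbb Z_2$ with $u_i(i)\neq v_i(i)$, for $i\in[n]$.

The idea is to let the colour alternate under the shift, except at certain
marked words where it is prescribed.

\begin{definition} \label{def:colouring}
A word $w$ is \emph{marked} if $w_0=w_1$ or $w_0<w_1>w_2$.

Given any word $w$, let $r$ be the largest number in $\{1,2,3,4\}$ such that
$w$ begins with $r$ equal letters, and let $i=w_0$ and $j=w_r$. Computing
modulo $2$, we put
\[
g(w)=\begin{cases}
r+u_i(j) & \text{if $w$ is marked,}\\
1+g(\sigma w) & \text{otherwise,}
\end{cases}
\qquad
h(w)=\begin{cases}
v_i(j) & \text{if $r=4$,}\\
g(w) & \text{otherwise.}
\end{cases}
\]
\end{definition}

In particular, $g$ and $h$ can differ only on words that begin with four equal
letters. On these words we have, for all $i,j\in[n]$ including $j=i$,
\begin{equation} \label{eq:switch}
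g(iiiij\dots)=u_i(j),\qquad h(iiiij\dots)=v_i(j).
\end{equation}

\begin{lemma}[Colouring lemma] \label{lem:colouring}
The functions $g$ and $h$ are well defined and have depth at most $2n+3$. For
every word $w$, the colours
\[
h(w),\quad g(\sigma w),\quad g(\sigma^2w)
\]
are not all equal.
\end{lemma}

\begin{proof}
Suppose that $w,\sigma w,\dots,\sigma^{p-1}w$ are unmarked. Then in
$w_0\dots w_p$ adjacent letters differ and no ascent is followed by a descent.
This sequence thus first strictly decreases and then strictly increases, so its
length $p+1$ is at most $2n-1$. Hence the recursion for $g(w)$ reaches a marked
word $\sigma^pw$ with $p\le 2n-2$, and it inspects no letter beyond $w_{p+4}$.
This proves the first claim.

If $\sigma w$ is unmarked, then $g(\sigma w)\neq g(\sigma^2w)$ by definition.
So assume that $\sigma w$ is marked, which implies $w_1\le w_2$. Let $i=w_0$,
and let $w$ begin with exactly $k$ copies of $i$, where $1\le k\le\infty$. If
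$k$ is finite, let $j=w_k$.
\begin{itemize}
\item $k=1$. Since $w_0\neq w_1\le w_2$, the word $w$ is unmarked. So
  $h(w)=g(w)=1+g(\sigma w)$.
\item $k\in\{2,3\}$. Both $w$ and $\sigma w$ are marked. So
  $h(w)=g(w)=k+u_i(j)$, while $g(\sigma w)=k-1+u_i(j)$.
\item $k\in\{4,5\}$. Both $\sigma w$ and $\sigma^2w$ are marked. So
  $g(\sigma w)=k-1+u_i(j)$, while $g(\sigma^2w)=k-2+u_i(j)$.
\item $k\ge 6$. By~\eqref{eq:switch}, $h(w)=v_i(i)$, while
  $g(\sigma w)=u_i(i)$.
\end{itemize}
In each case two of the three colours differ.
\end{proof}

\section{Weak 3--cube terms} \label{sect:cube}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
$2\Rightarrow1$. No column of $M$ is constant, so no projection on a
two-element set satisfies~\eqref{eq:cube}. Together with
$s(x,\dots,x)\approx x$, these equations form a nontrivial idempotent
condition.

\smallskip

$1\Rightarrow2$. By Theorem~\ref{thm:taylor}, $\str A$ has a Taylor term $t$,
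say of arity $n$. Build $g$ and $h$ from its maps $u_i,v_i$ as in
Definition~\ref{def:colouring}, and let $N=2n+5$.

The trees $t_N[g]$ and $t_N[h]$ coincide outside the subtrees with addresses
$iiii$, $i\in[n]$. By~\eqref{eq:switch} and idempotency, their subtrees at
$iiii$ reduce to the two sides of the $i$-th Taylor equation~\eqref{eq:taylor}.
Hence $\str A$ satisfies $t_N[h]\approx t_N[g]$. Since $g$ has depth at most
$N-2$, Lemma~\ref{lem:shift} gives
$t_N[g]\approx t_N[g\circ\sigma]\approx t_N[g\circ\sigma^2]$. Therefore
\begin{equation} \label{eq:rows}
t_N[h]\approx t_N[g\circ\sigma]\approx t_N[g\circ\sigma^2].
\end{equation}

By Lemma~\ref{lem:colouring}, for each word $w$ the triple
$(h(w),g(\sigma w),g(\sigma^2w))$ is a column of $M$. Put $f(w)=z_m$ if it is
the $m$-th column. Then $f$ has depth at most $N$, and we define
\[
s(z_1,\dots,z_6)=t_N[f].
\]
This term is idempotent because $t$ is. Substituting the three rows of $M$ for
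$(z_1,\dots,z_6)$ turns it into the three terms in~\eqref{eq:rows}, which
proves~\eqref{eq:cube}.
\end{proof}

\begin{remark}
The other weakest conditions listed in Theorem~6.1 of~\cite{Weakest} follow
from~\eqref{eq:cube} by mere substitution of variables. Repeating the middle
row of $M$ gives columns $(a,b,b,c)$ with $a\neq b$ or $b\neq c$, so $s$ becomes
a strong double loop term after adding dummy arguments and reordering. The
remaining terms are obtained from that one by the substitutions given
in~\cite{Weakest}.
\end{remark}

\begin{remark}
The Taylor equations were applied only to the variables $x,y$ themselves, never
to compound terms. So if $t$ is an idempotent operation and the
equations~\eqref{eq:taylor} hold for one particular pair $x=a$, $y=b$,
then~\eqref{eq:cube} holds for that pair. A local statement of this kind for
double loop terms was proved in~\cite{LocalLoop}.
\end{remark}

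\section{Open problems} \label{sect:open}

Our term $s$ is a composition of $t$ of height $2n+5$, a bound that we have not
tried to optimize.

\begin{problem}
Can a weak 3--cube term always be composed from a Taylor term in height bounded
independently of its arity?
\end{problem}

One may also try to use fewer columns of $M$. The following question is
from~\cite{Weakest}. Our colouring does not settle it, and we are not aware of
an answer.

\begin{problem}
Does a Taylor term imply an idempotent term $e$ with
\[
e(y,y,x,x)\approx e(y,x,y,x)\approx e(x,x,x,y)\,?
\]
\end{problem}

\end{document}
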